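# Note on a short existence proof for Bochner pseudo-monotone evolution problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the existence theorem of Kaltenbach and Růžička for evolution equations with Bochner pseudo-monotone and Bochner coercive operators, under the original hypotheses. In the Galerkin system we compose the operator with a radial retraction. Since this retraction is a gradient, the retracted solution satisfies exactly the inequality to which Bochner coercivity applies. Neither a continuation argument nor a fixed point theorem is needed, and the passage to the limit rests on a single integral identity.

## 1 Introduction

By a theorem of Brezis [2], a bounded, coercive, pseudo-monotone operator from a separable, reflexive Banach space into its dual is onto. There is a parallel result for the initial value problem

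$$
\frac{dy}{dt}+\mathcal Ay=f,\qquad y(0)=y_0, \tag{1.1}
$$

if $\mathcal A$ has these three properties on $L^p(I,V)$ (cf. [8, 12]). Many applications do not offer that much. For instance, the convective term in the equations of shear dependent fluids is a compact perturbation in the steady problem, but it is not pseudo-monotone on $L^p(I,V)$ (cf. [7, Section 3]). Such problems can still be solved by using information on the time derivative (cf. [8, 1]).

Kaltenbach and Růžička built this information into the hypotheses and obtained the following result [7, Theorem 4.1]. Its terms are explained in Sections 2 and 3, and a recent application can be found in [4].

**Theorem 1.2.** *On a pre-evolution triple, let $\mathcal A$ be induced by a family of operators satisfying (C.1)–(C.3). If $\mathcal A$ is Bochner pseudo-monotone, and Bochner coercive with respect to $f$ and $y_0$, then (1.1) has a solution.*

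We know of two earlier proofs, both by Galerkin's method. The original one solves the Galerkin system on a maximal interval, extends the solution by zero in order to apply Bochner coercivity, and excludes a premature end of the interval by contradiction. Three arguments with test functions in time then give the derivative of the limit, its initial value, and pointwise weak convergence. The last of these uses subsequences depending on the time.

The second proof is due to Kaltenbach [6]. It obtains the Galerkin solutions from Schauder's fixed point theorem, and it also covers non-induced operators and non-separable spaces.

The purpose of this note is to shorten both halves of the Galerkin argument.

* **Approximate solutions.** We replace $A(t)v$ by $A(t)r(v)$, where $r$ is the radial retraction onto a ball. The resulting ordinary differential equation has an integrable majorant, so it is solvable on the whole interval at once. Since $r$ is a gradient, the chain rule shows that the *retracted* solution satisfies the inequality in the definition of Bochner coercivity. It follows that the retraction is never active.
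* **The limit.** We pass to the limit in the integrated equation at each fixed time. This gives the derivative, the initial value and the pointwise weak convergence together, along one subsequence.

Cutting off a problem outside the ball given by an a priori bound is a classical idea (cf. Schaefer [11]), and the fixed point argument of [6] is in the same spirit. The potential of $r$ is Huber's function [5]. Our observation is that this pair reproduces the required inequality with no loss in the data. Describing the limit by an integral identity is customary in the variational theory of stochastic equations (cf. [10], and [9] for the deterministic case). The final identification of the nonlinear term is the usual one of Brezis and Lions.

Section 2 fixes the setting and includes proofs of the three standard facts that we use, so that no result of [6] or [7] is assumed. Section 3 recalls the two hypotheses. The theorem is proved in Section 4, and Section 5 gives an example.

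## 2 Preliminaries

All spaces are real. Throughout, $I:=(0,T)$ with $0<T<\infty$, $1<p<\infty$ and $p':=p/(p-1)$.

### 2.1 Pre-evolution triples

**Definition 2.1 (Pre-evolution triple).** Let $V$ be a separable, reflexive Banach space and $H$ a separable Hilbert space, with continuous linear injections $e_V,e_H$ into a Hausdorff topological vector space. Set

$$
V\cap_jH:=\{v\in V\mid e_Vv\in e_H(H)\},\qquad j:=e_H^{-1}e_V\colon V\cap_jH\to H,
$$

with the norm $\|v\|_V+\|jv\|_H$. We call $(V,H,j)$ a **pre-evolution triple** if $j$ has dense range.

We fix such a triple and abbreviate $U:=V\cap_jH$. The map $v\mapsto(v,jv)$ identifies $U$ with the closed subspace $\{(v,h)\mid e_Vv=e_Hh\}$ of $V\times H$. Hence $U$ and $U^*$ are separable, reflexive Banach spaces.

We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and the norm of $H$, and $\langle\cdot,\cdot\rangle$ for the duality of $U^*$ and $U$. As $j$ is injective with dense range, we suppress it and write

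$$
U\subseteq H\subseteq U^*,\qquad \langle h,v\rangle=(h,v)\quad\text{for }h\in H,\ v\in U.
$$

### 2.2 Bochner–Lebesgue spaces and induced operators

Set $\mathcal X:=L^p(I,U)$ and $\mathcal Y:=L^\infty(I,H)=L^1(I,H)^*$, and give $\mathcal X\cap\mathcal Y$ the sum of the two norms. The space $\mathcal X$ is reflexive with dual $\mathcal X^*=L^{p'}(I,U^*)$, and the pairing is $\langle g,x\rangle_{\mathcal X}=\int_I\langle g,x\rangle\,dt$. By Pettis' theorem, an almost everywhere weak limit of Bochner measurable functions with values in a separable Banach space is Bochner measurable.

We consider families $A(t)\colon U\to U^*$, $t\in I$, with the following properties.

* **(C.1)** For a.e. $t$, the operator $A(t)$ is demi-continuous, i.e., it maps convergent sequences to weakly convergent ones, preserving limits.
* **(C.2)** For every $v\in U$, the function $A(\cdot)v$ is Bochner measurable.
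* **(C.3)** There are non-negative $\alpha,\gamma\in L^{p'}(I)$, $\beta\in L^\infty(I)$ and a non-decreasing $\mathscr B\colon[0,\infty)\to[0,\infty)$ such that, for a.e. $t$ and all $v\in U$,
$$
\|A(t)v\|_{U^*}\le\mathscr B(|v|)\big(\alpha(t)+\beta(t)\|v\|_V^{p-1}\big)+\gamma(t).
$$

The **induced operator** is given by $(\mathcal Ax)(t):=A(t)x(t)$.

**Lemma 2.2.** *Under (C.1)–(C.3), $\mathcal A$ maps $\mathcal X\cap\mathcal Y$ into $\mathcal X^*$, and bounded sets into bounded sets.*

*Proof.* Let $x\in\mathcal X\cap\mathcal Y$, and let simple functions $s_k$ converge to $x$ a.e. in $U$. The functions $\mathcal As_k$ are measurable by (C.2) and converge weakly to $\mathcal Ax$ a.e. by (C.1). So $\mathcal Ax$ is measurable, and (C.3) gives

$$
\|\mathcal Ax\|_{\mathcal X^*}\le\mathscr B(\|x\|_{\mathcal Y})\big(\|\alpha\|_{p'}+\|\beta\|_\infty\|x\|_{\mathcal X}^{p-1}\big)+\|\gamma\|_{p'}.\qquad\square
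$$

### 2.3 Evolution equations

**Definition 2.3.** The space $\mathcal W$ consists of those $x\in\mathcal X$ for which there is $g=:\frac{dx}{dt}\in\mathcal X^*$ with

$$
-\int_I(x,v)\,\varphi'\,dt=\int_I\langle g,v\rangle\,\varphi\,dt\qquad\text{for all }v\in U,\ \varphi\in C_0^\infty(I).
$$

A **solution** of (1.1) is a function $y\in\mathcal W\cap\mathcal Y$ such that $\frac{dy}{dt}+\mathcal Ay=f$ in $\mathcal X^*$, and $y$ has a representative in $C^0(\overline I,H)$ with value $y_0$ at $t=0$.

The next two propositions are textbook results, given with their usual proofs (cf. [13, Proposition 23.23] and [3, Chapter 2]).

**Proposition 2.4 (Energy identity).** *Let $g\in\mathcal X^*$, $z_0\in H$ and $z(t):=z_0+\int_0^tg\,ds\in U^*$. Suppose that $z$ agrees a.e. with some $x\in\mathcal X$. Then $x\in\mathcal W$, $\frac{dx}{dt}=g$, $z\in C^0(\overline I,H)$ and*

$$
\langle g,x\rangle_{\mathcal X}=\tfrac12|z(T)|^2-\tfrac12|z_0|^2 .
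$$

*Proof.* The first two assertions follow from Fubini's theorem. Extend $z$ by even reflection at $0$ and $T$, and mollify in time. This gives $z_k\in C^1(\overline I,U)$ with $z_k\to x$ in $\mathcal X$, $z_k'\to g$ in $\mathcal X^*$, and $z_k(t)\to z(t)$ in $U^*$ for all $t\in\overline I$. Every $w\in C^1(\overline I,U)$ satisfies

$$
|w(t)|^2=|w(s)|^2+2\int_s^t\langle w',w\rangle\,d\tau. \tag{2.5}
$$

Taking for $s$ a minimum point of $|w|$, we obtain

$$
\max_{\overline I}|w|^2\le T^{-2/p}\|w\|_{\mathcal X}^2+2\|w'\|_{\mathcal X^*}\|w\|_{\mathcal X}.
$$

With $w=z_k-z_l$, this shows that $(z_k)$ converges in $C^0(\overline I,H)$, necessarily to $z$. Now let $k\to\infty$ in (2.5) with $w=z_k$, $s=0$ and $t=T$. $\square$

**Proposition 2.6 (Carathéodory).** *Let $E$ be a finite-dimensional Hilbert space and $u_0\in E$. Let $F\colon I\times E\to E$ be measurable in $t$ for each $v$. Suppose there is $m\in L^1(I)$ such that, for a.e. $t$, the map $F(t,\cdot)$ is continuous and bounded in norm by $m(t)$. Then there is an absolutely continuous $u\colon\overline I\to E$ with $u(0)=u_0$ and $u'=F(\cdot,u)$ a.e.*

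*Proof.* Following Tonelli, set $u_k(t):=u_0$ for $t\le0$ and

$$
u_k(t):=u_0+\int_0^tF\big(s,u_k(s-\tfrac1k)\big)\,ds\qquad\text{for }0<t\le T.
$$

This defines $u_k$ successively on intervals of length $1/k$. The bound by $m$ makes $(u_k)$ uniformly bounded and equicontinuous. By the Arzelà–Ascoli theorem a subsequence converges uniformly to some $u$, and along it $u_k(s-\frac1k)\to u(s)$. Dominated convergence gives $u(t)=u_0+\int_0^tF(s,u(s))\,ds$. $\square$

## 3 Bochner pseudo-monotonicity and Bochner coercivity

Both notions are taken from [7]. Let $\mathcal A\colon\mathcal X\cap\mathcal Y\to\mathcal X^*$ be an operator.

**Definition 3.1 (Bochner pseudo-monotonicity).** The operator $\mathcal A$ is **Bochner pseudo-monotone** if the following holds. Whenever $x_n,x\in\mathcal X\cap\mathcal Y$ satisfy

$$
x_n\rightharpoonup x\ \text{ in }\mathcal X,\qquad x_n\overset{*}{\rightharpoonup}x\ \text{ in }\mathcal Y,\qquad x_n(t)\rightharpoonup x(t)\ \text{ in }H\text{ for a.e. }t, \tag{3.2}
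$$

and

$$
\limsup_{n\to\infty}\langle\mathcal Ax_n,x_n-x\rangle_{\mathcal X}\le0, \tag{3.3}
$$

then $\langle\mathcal Ax,x-w\rangle_{\mathcal X}\le\liminf_{n\to\infty}\langle\mathcal Ax_n,x_n-w\rangle_{\mathcal X}$ for all $w\in\mathcal X$.

**Definition 3.4 (Bochner coercivity).** The operator $\mathcal A$ is **Bochner coercive with respect to** $f\in\mathcal X^*$ **and** $y_0\in H$ if there is $M>0$ such that $\|x\|_{\mathcal X\cap\mathcal Y}\le M$ for every $x\in\mathcal X\cap\mathcal Y$ with

$$
\tfrac12|x(t)|^2+\int_0^t\langle\mathcal Ax-f,x\rangle\,ds\le\tfrac12|y_0|^2\qquad\text{for a.e. }t\in I. \tag{3.5}
$$

The function $x$ in (3.5) need not solve any equation. This is what allows us to apply the definition to a retracted solution.

## 4 Existence theorem

**Theorem 4.1 (Main theorem).** *Let $(V,H,j)$ be a pre-evolution triple, $1<p<\infty$, $f\in\mathcal X^*$ and $y_0\in H$. Let $A(t)\colon V\cap_jH\to(V\cap_jH)^*$, $t\in I$, satisfy (C.1)–(C.3). Assume that the induced operator $\mathcal A\colon\mathcal X\cap\mathcal Y\to\mathcal X^*$ is Bochner pseudo-monotone, and Bochner coercive with respect to $f$ and $y_0$. Then there is $y\in\mathcal W\cap C^0(\overline I,H)$ with*

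$$
\frac{dy}{dt}+\mathcal Ay=f\quad\text{in }\mathcal X^*,\qquad y(0)=y_0\quad\text{in }H.
$$

**Remark 4.2.** Conditions on the individual operators $A(t)$ which imply the two hypotheses on $\mathcal A$ are given in [7, Proposition 3.13]. That criterion is a separate matter, and we do not use it.

**Proof** (of Theorem 4.1).

**0. Reduction of assumptions.** Replace $A(t)v$ by $A(t)v-f(t)$ and $\gamma$ by $\gamma+\|f(\cdot)\|_{U^*}$. This preserves (C.1)–(C.3). It also preserves Bochner pseudo-monotonicity, because $\langle f,\cdot\rangle_{\mathcal X}$ is weakly continuous. The new operator is Bochner coercive with respect to $0$ and $y_0$. So we may assume $f=0$. Let $M$ be the constant of Definition 3.4, and put $R:=M+1$.

**1. Galerkin approximation.** Choose finite-dimensional subspaces $U_1\subseteq U_2\subseteq\cdots$ of $U$ whose union $D$ is dense in $U$, hence also in $H$. Equip $U_n$ with the inner product of $H$, and define a bounded linear map $P_n\colon U^*\to U_n$ by

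$$
(P_ng,v)=\langle g,v\rangle\qquad\text{for all }v\in U_n.
$$

On $H$ this is the orthogonal projection onto $U_n$, so $|P_ny_0|\le|y_0|$. For $v\in U_n$ set

$$
r(v):=\frac{Rv}{\max\{R,|v|\}},\qquad \Phi(v):=\int_0^{|v|}\min\{s,R\}\,ds .
$$

Then $\Phi\in C^1(U_n)$, and

$$
\nabla\Phi=r,\qquad |r(v)|=\min\{|v|,R\},\qquad \tfrac12|r(v)|^2\le\Phi(v)\le\tfrac12|v|^2. \tag{4.3}
$$

We consider the following initial value problem in $U_n$:

$$
y_n'(t)=-P_nA(t)\,r(y_n(t)),\qquad y_n(0)=P_ny_0. \tag{4.4}
$$

**2. Existence of Galerkin solutions.** The map $(t,v)\mapsto P_nA(t)r(v)$ is measurable in $t$ by (C.2). It is continuous in $v$ for a.e. $t$ by (C.1), as $U_n$ is finite-dimensional. The range of $r$ is bounded in $U_n$, hence in $U$, so (C.3) provides an integrable majorant. By Proposition 2.6, problem (4.4) has an absolutely continuous solution $y_n$ on all of $\overline I$.

Put $x_n:=r\circ y_n\in C^0(\overline I,U_n)\subseteq\mathcal X\cap\mathcal Y$. The function $\Phi\circ y_n$ is absolutely continuous, and a.e.

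$$
(\Phi\circ y_n)'=(y_n',x_n)=-\langle\mathcal Ax_n,x_n\rangle .
$$

Integrating and using (4.3), we obtain for all $t\in\overline I$

$$
\tfrac12|x_n(t)|^2+\int_0^t\langle\mathcal Ax_n,x_n\rangle\,ds
\le\Phi(y_n(t))+\int_0^t\langle\mathcal Ax_n,x_n\rangle\,ds
=\Phi(P_ny_0)\le\tfrac12|y_0|^2. \tag{4.5}
$$

This is (3.5), so $\|x_n\|_{\mathcal X\cap\mathcal Y}\le M$. By continuity, $|x_n(t)|\le M<R$ for every $t\in\overline I$. But $|r(v)|<R$ implies $r(v)=v$. Therefore $y_n=x_n$.

**3. Passage to the limit.** By Step 2, Lemma 2.2 and reflexivity, we may pass to a subsequence such that

$$
y_n\rightharpoonup y\ \text{ in }\mathcal X,\qquad \mathcal Ay_n\rightharpoonup\xi\ \text{ in }\mathcal X^*.
$$

**3.1 Convergence of the Galerkin solutions.** Define $z(t):=y_0-\int_0^t\xi\,ds\in U^*$. Let $t\in\overline I$ and $v\in D$. For all large $n$ we have $v\in U_n$, and integrating (4.4) gives

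$$
(y_n(t),v)=(y_0,v)-\int_0^t\langle\mathcal Ay_n,v\rangle\,ds\ \longrightarrow\ \langle z(t),v\rangle .
$$

Since $|y_n(t)|\le M$ and $D$ is dense in $H$, the sequence $y_n(t)$ converges weakly in $H$. Its limit agrees with $z(t)$ on $D$, hence on $U$. Thus

$$
z(t)\in H,\qquad |z(t)|\le M,\qquad y_n(t)\rightharpoonup z(t)\ \text{ in }H\qquad\text{for all }t\in\overline I. \tag{4.6}
$$

In particular $z\in\mathcal Y$. By dominated convergence, $\int_I(y_n,w)\,dt\to\int_I(z,w)\,dt$ for all $w\in L^1(I,H)$, that is, $y_n\overset{*}{\rightharpoonup}z$ in $\mathcal Y$. For bounded $w$ the same integrals converge to $\int_I(y,w)\,dt$, so $y=z$ a.e.

Hence $y_n$ and $y$ satisfy (3.2). Moreover, Proposition 2.4 shows that $y\in\mathcal W$, that $\frac{dy}{dt}=-\xi$, and that $z\in C^0(\overline I,H)$ is a representative of $y$ with $z(0)=y_0$.

**3.2 Identification of $\mathcal Ay$ and $\xi$.** We use (4.5) and (4.6) at $t=T$, the weak lower semicontinuity of the norm, and the identity of Proposition 2.4. They give

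$$
\limsup_{n\to\infty}\langle\mathcal Ay_n,y_n\rangle_{\mathcal X}\le\tfrac12|y_0|^2-\tfrac12|z(T)|^2=\langle\xi,y\rangle_{\mathcal X}.
$$

As $\mathcal Ay_n\rightharpoonup\xi$, condition (3.3) follows. Bochner pseudo-monotonicity now yields, for every $w\in\mathcal X$,

$$
\langle\mathcal Ay,y-w\rangle_{\mathcal X}\le\liminf_{n\to\infty}\langle\mathcal Ay_n,y_n-w\rangle_{\mathcal X}\le\langle\xi,y-w\rangle_{\mathcal X}.
$$

Since $w$ is arbitrary, $\mathcal Ay=\xi=-\frac{dy}{dt}$. $\square$

**Remark 4.7 (Non-induced operators).** The same proof works for any $\mathcal A\colon\mathcal X\cap\mathcal Y\to\mathcal X^*$ that maps bounded sets into bounded sets, is Bochner pseudo-monotone, and is Bochner coercive with respect to $f$ and $y_0$. This case is contained in [6]. Only the solvability of (4.4) needs another argument, for which we use Schauder's theorem, as in [6]. With $f=0$, consider on $C^0(\overline I,U_n)$ the map

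$$
(Ku)(t):=P_ny_0-P_n\int_0^t\mathcal A(r\circ u)\,ds .
$$

The linear map $g\mapsto P_n\int_0^{\,\cdot}g\,ds$ is compact from $\mathcal X^*$ to $C^0(\overline I,U_n)$, by Hölder's inequality and the Arzelà–Ascoli theorem. So $K$ has relatively compact range.

If $x_k\to x$ in $C^0(\overline I,U_n)$, then (3.2) holds and $\langle\mathcal Ax_k,x_k-x\rangle_{\mathcal X}\to0$. Definition 3.1, with $x\pm w$ in place of $w$, gives $\mathcal Ax_k\rightharpoonup\mathcal Ax$. Hence $K$ is continuous. By Schauder's theorem, a continuous self-map of a Banach space with relatively compact range has a fixed point, and this fixed point serves as $y_n$.

## 5 Example

Theorem 4.1 assumes coercivity only for the given data. The following example shows that the right-hand side of (3.5) cannot be enlarged at will, which is why we need (4.5) to hold without loss.

**Example 5.1.** Let $V=H=\mathbb R$, $A(t)v:=-v^3$, $f=0$ and $y_0\ne0$. Then (C.1)–(C.3) hold, and $\mathcal A$ is Bochner pseudo-monotone. It is Bochner coercive with respect to $0$ and $y_0$ if and only if $2Ty_0^2<1$.

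*Proof.* Conditions (C.1) and (C.2) are clear, and (C.3) holds with $\mathscr B(s)=s^3$, $\alpha=1$ and $\beta=\gamma=0$. A sequence satisfying (3.2) is uniformly bounded and converges a.e. Thus $\mathcal Ax_n\to\mathcal Ax$ in $\mathcal X^*$, which gives Bochner pseudo-monotonicity.

Inequality (3.5) reads $x(t)^2\le\psi(t):=y_0^2+2\int_0^tx^4\,ds$. It implies $\psi'\le2\psi^2$, and hence $\psi\le y_0^2/(1-2Ty_0^2)$ if $2Ty_0^2<1$. If $2Ty_0^2\ge1$, the solution $y_0(1-2y_0^2t)^{-1/2}$ of $y'=y^3$, $y(0)=y_0$, blows up by time $T$. By Theorem 4.1, Bochner coercivity must then fail. $\square$
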